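\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\RP{\mathbb{RP}}
\newcommand\eps{\varepsilon}
\newcommand\Well{\mathrm{Well}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Degrees of freedom of potential wells]{On the number of degrees of freedom needed to embed a flow in a potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao proved that a non-singular flow on a compact $n$-manifold embeds in a potential well $\partial_t^2 q=-\nabla V(q)$ on some $\R^m$ if and only if it has a strongly adapted $1$-form. His proof uses the Nash embedding theorem and gives $m$ quadratic in $n$. We show that $m=\lceil 3n/2\rceil$ suffices for all $n\geq 3$. This is optimal for every even $n\geq 6$, and within one of optimal for odd $n$.

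We also extend the criterion to flows with fixed points. For these the quadratic growth cannot be avoided: the optimal number of degrees of freedom is $n^2/2+O(n)$.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds, maps and forms in this paper are smooth. A \emph{compact flow} $(N,Y)$ is a closed manifold $N$ with a vector field $Y$; it is \emph{non-singular} if $Y$ has no zeros. For a potential $V\colon\R^m\to\R$, let $\Well(\R^m,V)$ be the flow
$$\partial_t q=p,\qquad \partial_t p=-\nabla V(q)$$
on $\R^m\times\R^m$. An \emph{embedding} of one flow in another is an injective immersion that carries trajectories to trajectories. To embed $(N,Y)$ in $\Well(\R^m,V)$ is therefore to find a map $q\colon N\to\R^m$ such that
\begin{equation}\label{goal}
Y^2q=-\nabla V(q)\quad\text{and}\quad (q,Yq)\text{ is an injective immersion.}
\end{equation}

\begin{definition}[\cite{tao}]
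A $1$-form $\theta$ is \emph{strongly adapted} to $(N,Y)$ if $\theta(Y)>0$ everywhere and $\mathcal L_Y\theta$ is exact.
\end{definition}

The main theorem of \cite{tao} states that a compact non-singular flow embeds in some $\Well(\R^m,V)$ exactly when it has such a form, and that allowing Riemannian targets or nonlinear wave equations on tori yields no further flows. The map $q$ is obtained there as an isometric embedding, so that G\"unther's version \cite{gunther} of Nash's theorem gives
\begin{equation}\label{gun}
m=\max\bigl(n(n+5)/2,\ n(n+3)/2+5\bigr),\qquad n=\dim N.
\end{equation}

We know of no later improvement of \eqref{gun}. Huynh \cite{huynh} treated homogeneous potentials, again through Nash's theorem. Linear bounds are known for larger classes of systems. Cardona, Miranda, Peralta-Salas and Presas \cite{cmpp} embed geodesible flows in Reeb flows of dimension about $3n$, and Cardona and Presas \cite{cp} embed non-singular flows in Hamiltonian flows on $\R^{2m}$ with $2m\in\{3n+3,3n+4\}$. Those Hamiltonians are not required to be a sum of kinetic and potential energy. Our main result is that this requirement costs no extra dimensions.

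\begin{theorem}[Embedding in low dimension]\label{main}
Let $(N,Y)$ be a compact non-singular flow of dimension $n$, and let $m\geq\max(3n/2,\,n+2)$ be an integer. Then the following are equivalent.
\begin{itemize}
\item[(i)] $(N,Y)$ embeds in $\Well(\R^m,V)$ for some $V\colon\R^m\to\R$.
\item[(ii)] $(N,Y)$ has a strongly adapted $1$-form.
\end{itemize}
The same holds for every $m\geq n+2$ such that the manifold $N$ embeds in $\R^m$.
\end{theorem}

That (i) implies (ii) is part of Tao's theorem. We prove the converse in Sections \ref{first}--\ref{proof}. In the other direction we have the following examples.

\begin{theorem}[Lower bound]\label{lower}
If $n$ is odd or $n\geq 6$, there is a compact non-singular flow of dimension $n$, with a strongly adapted $1$-form, that embeds in no $\Well(\R^m,V)$ with $m<\lfloor 3n/2\rfloor$.
\end{theorem}

\begin{corollary}[The optimal dimension]
Let $m(n)$ be the least $m$ for which (ii) implies (i) for all compact non-singular flows of dimension $n$. Then $m(n)=3n/2$ for even $n\geq6$, and $m(n)=(3n\pm1)/2$ for odd $n\geq3$.
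\end{corollary}

We do not determine the sign for odd $n$, nor the values $m(2)$ and $m(4)$. For odd $n$ and $m=(3n-1)/2$, the finite set $E$ of Lemma \ref{generic} would become a union of curves, which our argument does not cover.

\begin{remark}
The potential can be altered freely away from $q(N)$, so it may be taken coercive. The Turing complete flow of \cite{tao} has dimension $5$, and hence embeds in a coercive well on $\R^8$, where \eqref{gun} gives $\R^{25}$.
\end{remark}

Non-singularity can be dropped from the criterion, but not from the linear bound.

\begin{theorem}[Flows with fixed points]\label{sing}
Let $(N,Y)$ be any compact flow of dimension $n$, and let $d\geq0$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $(N,Y)$ embeds in some $\Well(\R^m,V)$, with $m$ given by \eqref{gun}.
\item[(ii)] $(N,Y)$ embeds, in the sense of \cite{tao}, in a nonlinear wave equation on $(\R/\Z)^d$ with some Riemannian target and potential.
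\item[(iii)] There is a Riemannian metric $g$ on $N$ for which $\mathcal L_Y(g(Y,\cdot))$ is exact.
\end{itemize}
For each $n\geq2$ there is a flow on $(\R/\Z)^n$ satisfying (iii) that embeds in no $\Well(\R^m,V)$ with $m<n(n+1)/2-1$.
\end{theorem}

To prove Theorem \ref{main} we replace the isometric embedding equations by the $n$ equations $\langle Yq,dq\rangle=\theta+dF$, where $F$ is an additional unknown. As $N$ need not even immerse in $\R^m$, the map $q$ will have singular and multiple points, and there a single potential must serve all the sheets. We solve the problem near these points first, and then extend the solution over the rest of $N$.

The extension uses Nash's spirals \cite{nash1} and the Nash--Moser iteration \cite{nash2,hamilton}. It also borrows two ideas from Gromov \cite[\S2.3.8, \S3.1.7]{gromov}: inverting a generic underdetermined operator by a differential operator, and correcting a formal oscillatory solution by the implicit function theorem. A related system, prescribing the metric on a subbundle, is studied in \cite{ddl}. Theorems \ref{lower} and \ref{sing} are proved in Sections \ref{lowersec} and \ref{singsec}.

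\section{The first order equation}\label{first}

Until the end of Section \ref{proof}, fix a compact non-singular flow $(N,Y)$ with a strongly adapted form $\theta$, and let $m\geq n+2$. By Cartan's formula, $\iota_Yd\theta=-dH$ for some function $H$, and $YH=0$. For a map $q$ into $\R^m$ put $\Theta(q)=\langle Yq,dq\rangle$. Then
\begin{equation}\label{cartan}
\iota_Yd\Theta(q)=\langle Y^2q,dq\rangle-\tfrac12d|Yq|^2.
\end{equation}
We say that $q$ \emph{obeys} $V$ on an open set if $Y^2q=-\nabla V(q)$ and $\frac12|Yq|^2+V(q)=H$ there. A point $y$ is \emph{good} for $q\colon N\to\R^m$ if $dq(y)$ is injective and $q^{-1}(q(y))=\{y\}$, and \emph{bad} otherwise. The bad points form a closed set.

\begin{lemma}[Recovering the potential]\label{pot}
Suppose that $\Theta(q)=\theta+dF$ on $N$ and that $q$ obeys some $V_0$ near its bad set. Suppose also that $(q,Yq)$ is injective on the bad set and immersive at its points. Then \eqref{goal} holds for some $V$.
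\end{lemma}

\begin{proof}
Let $v=H-\frac12|Yq|^2$, so that $\langle Y^2q,dq\rangle=-dv$ by \eqref{cartan}. Near each $z\in q(N)$ there is a function $V$ with $V\circ q=v$ and $\nabla V\circ q=-Y^2q$. Over a bad point take $V_0$. Over a good point $q(N)$ is a submanifold, and as in \cite{tao} we set $V(q(y)+\nu)=v(y)-\langle Y^2q(y),\nu\rangle$ for small normal vectors $\nu$. Both identities survive patching by a partition of unity on $\R^m$.
\end{proof}

A \emph{transversal} is an embedded hypersurface $\Sigma$, possibly with boundary, transverse to $Y$. Near it we use coordinates $(x,t)\mapsto e^{tY}x$, so that $Y=\partial_t$. A \emph{flow box} is an embedded set $D\times[t_0,t_1]$, with $D$ a closed cube in a transversal.

\begin{lemma}[Cauchy problem]\label{cauchy}
Let $a,p\colon\Sigma\to\R^m$ and $F\colon\Sigma\to\R$ satisfy
$$\langle p,da\rangle=\theta+dF\ \text{ on }T\Sigma,\qquad \tfrac12|p|^2+V(a)=H.$$
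Then the solution of $\partial_t^2q=-\nabla V(q)$ with data $(a,p)$ obeys $V$ near $\Sigma$, and $\Theta(q)=\theta+dF_0$ there for an extension $F_0$ of $F$.
\end{lemma}

\begin{proof}
The first claim is conservation of energy. Put $F_0=F+\int_0^t(|Yq|^2-\theta(Y))\,dt$ and $\gamma=\Theta(q)-\theta-dF_0$. Then $\gamma(Y)=0$, and $\iota_Yd\gamma=0$ by \eqref{cartan}, so $\mathcal L_Y\gamma=0$. Since $\gamma$ vanishes at $t=0$, it vanishes identically.
\end{proof}

In a flow box, let $A$ be the $m\times n$ matrix of $dq$, and let a prime denote $\partial_t$. The derivative of $\Theta$ at $q$ is
\begin{equation}\label{lin}
D\Theta_q(u)=\mathcal D_qu+d\langle Yq,u\rangle,\qquad \mathcal D_qu=A^Tu'-A'^Tu.
\end{equation}
The formal adjoint of $\mathcal D_q$ is $\zeta\mapsto-(A\zeta'+2A'\zeta)$.

\begin{definition}
The map $q$ is \emph{free} at a point if, at that point, $A$ is injective and so is the linear map
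$$(\zeta,\zeta',\dots,\zeta^{(2n+2)})\mapsto\bigl((A\zeta'+2A'\zeta)^{(j)}\bigr)_{0\leq j\leq2n+1}.$$
\end{definition}

This is an open condition on the $(2n+3)$-jet of $q$, independent of the flow box. (It is a controllability condition, and differs from freeness in Nash's sense.)

\begin{lemma}[Free solutions]\label{free}
In Lemma \ref{cauchy}, suppose that $\Sigma$ is compact, $a$ is an embedding, and $p$ is nowhere tangent to $a(\Sigma)$. Then there are arbitrarily $C^\infty$-small functions $W$, whose $2$-jet vanishes on $a(\Sigma)$, such that the solution for $V+W$ with the same data is free on $\Sigma$.
\end{lemma}

\begin{proof}
Call a vector \emph{normal} if it is orthogonal to the image of $A(x,0)$, which does not depend on $W$. For $\zeta_0\in T_xN$, solve $A^T(A\zeta'+2A'\zeta)=0$ with $\zeta(0)=\zeta_0$. Let $\rho_j(x,\zeta_0)$ be the normal part of $(A\zeta'+2A'\zeta)^{(j)}$ at $t=0$. It suffices to arrange that $\rho_3,\dots,\rho_{2n+1}$ have no common zero with $|\zeta_0|=1$. Note that $\rho_j$ is the normal part of $2A^{(j+1)}\zeta_0$, plus terms involving only $A,\dots,A^{(j)}$.

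Choose $T$ on $\R^m$ vanishing on $a(\Sigma)$, with $dT(p)=1$. For a normal field $\nu$, choose $\phi_\nu$ vanishing on $a(\Sigma)$ with gradient $\nu$ there. Let $W$ range over the span of the functions $T^{i-2}\phi_\nu/(i-2)!$, cut off near $a(\Sigma)$. Here $4\leq i\leq2n+3$, and $\nu$ lies in a finite-dimensional space of normal fields realising every $1$-jet at every point. At any $W$, varying in the direction of such a function varies the solution by
$$-t^i\nu(x)/i!+O(t^{i+1}).$$

Suppose first that $dt(\zeta_0)\neq0$. The variation with $i=j+2$ fixes $\rho_l$ for $l<j$ and changes $\rho_j$ by $-2\,dt(\zeta_0)\nu(x)$. Suppose next that $dt(\zeta_0)=0$. The variation with $i=j+1$ and $\nu(x)=0$ fixes $\rho_l$ for $l<j$ and changes $\rho_j$ by $-2\,d\nu(\zeta_0)$. In both cases $(\rho_3,\dots,\rho_{2n+1})$ is a submersion in $W$. It has $(2n-1)(m-n)$ components, while $(x,\zeta_0)$ ranges over a manifold of dimension $2n-2$. By Sard's theorem, almost every $W$ works.
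\end{proof}

\section{Solving the equation away from the bad set}

We write $\|\cdot\|_l$ for the $C^l$ norm. We first need an implicit function theorem with polynomial constants.

\begin{lemma}[Removing a small error]\label{nm}
Let $P=D\times[t_0,t_3]$ be a flow box, and let $q_*$ be free on $P'=D\times[t_1,t_2]$, where $t_0<t_1<t_2<t_3$. Given $r\geq2n+3$ and $C\geq1$, there is $K$ with the following property. Let $R\geq K$, let $e$ be a $1$-form supported in $P$, and suppose that on $P$
\begin{gather}
C^{-1}|\xi|\leq|dq(\xi)|\leq C|\xi|,\quad |d\Theta(q)|\leq C,\quad \|q-q_*\|_{C^r(P')}\leq1/K,\label{dom}\\
\|q\|_K\leq R,\qquad\|e\|_K\leq R^{-K}.\notag
\end{gather}
Then there are $u,f$ supported in $P$ with $\Theta(q+u)=\Theta(q)+e+df$ and $\|u\|_r\leq1/R$.
\end{lemma}

\begin{proof}
We start with the linear equation $D\Theta_q(u)-df=e$, assuming \eqref{dom} with $2C$ and $2/K$ in place of $C$ and $1/K$. By \eqref{lin} we may take $f=\langle Yq,u\rangle$ and solve $\mathcal D_qu=e$.

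On $P'$ the map $q$ is free. A least squares left inverse gives an identity $\zeta=\sum_jC_j\partial_t^j\mathcal D_q^*\zeta$, with $C_j$ smooth functions of the $(2n+3)$-jet of $q$. Taking adjoints, $\mathcal Re=\sum_j(-\partial_t)^j(C_j^Te)$ is a right inverse of $\mathcal D_q$ on $P'$.

On all of $P$ we have
$$\mathcal D_q(A\xi)=A^TA\,\xi'+(A^TA'-A'^TA)\xi,$$
and the matrix in brackets is that of $d\Theta(q)$, up to sign. So $\mathcal D_q(A\xi)=e$ is a linear ODE with uniformly bounded coefficients. Let $\xi_-,\xi_+$ be its solutions vanishing at $t_0,t_3$ respectively. Let $\chi(t)$ pass from $1$ to $0$ inside $(t_1,t_2)$. Then
$$u=A(\chi\xi_-+(1-\chi)\xi_+)-\mathcal R\bigl(\chi'A^TA(\xi_--\xi_+)\bigr)$$
is a solution supported in $P$. Gronwall's inequality and the usual product, composition and interpolation estimates (see \cite{hamilton}) give $\|\xi_\pm\|_l\lesssim_l\|e\|_l+\|q\|_{l+2}\|e\|_0$. Hence, for some $d=d(n)$,
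\begin{equation}\label{tame}
\|(u,f)\|_l\lesssim_l\|e\|_{l+d-1}+\|q\|_{l+d-1}\|e\|_0\qquad(l\geq0).
\end{equation}

Put $\mu=8d+10$ and $l_0=(r+d)(\mu+2d+2)$. For large $R$ there are smoothing operators $S_R$, preserving support in $P$, with
$$\|S_Rv\|_l\lesssim_l\|v\|_l,\quad\|S_Rv\|_{l+d}\lesssim_lR^d\|v\|_l,\quad\|v-S_Rv\|_1\lesssim R^{1-l_0}\|v\|_{l_0}.$$
To construct them, split $v$ into pieces whose supports each miss one face from every opposite pair. Mollify each piece at scale $1/R$, by a kernel with $l_0$ vanishing moments that is supported in the inward orthant.

Let $R_j=R^{(3/2)^j}$ and $(u_0,f_0)=0$. Given $(u_j,f_j)$, put
$$e_j=\Theta(q)+e+df_j-\Theta(q+u_j).$$
Let $v_j$ be the pair solving the linear equation at $q+u_j$ with right side $e_j$, and set $(u_{j+1},f_{j+1})=(u_j,f_j)+S_{R_j}v_j$. We show by induction that $\|e_j\|_0\leq R_j^{-\mu}$ and $\|u_j\|_r\leq R^{-2}$. As $\|q\|_2\leq R$, the second bound keeps $q+u_j$ in the range where \eqref{tame} holds.

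Write $M_j(l)=\|q\|_l+\|e\|_l+\|(u_j,f_j)\|_l$. Then $\|e_j\|_l\lesssim_lM_j(l+1)$, so $\|v_j\|_l\lesssim_lM_j(l+d)$, and $M_{j+1}(l+d)\lesssim_lR_j^dM_j(l+d)$. Since $R_0\cdots R_{j-1}\leq R_j^2$, we obtain
\begin{equation}\label{high}
\|v_j\|_l\lesssim_lM_j(l+d)\lesssim_lR_j^{2d+1}M_0(l+d).
\end{equation}
For $l\leq l_0$ and $K$ large, the right side is $O(R_j^{2d+2})$. Interpolation gives $\|e_j\|_{r+d}\lesssim R_j^{1-\mu}$, and then \eqref{tame} gives $\|v_j\|_r\lesssim R_j^{2d+2-\mu}$. As $\Theta$ is quadratic,
$$\|e_{j+1}\|_0\lesssim\|v_j-S_{R_j}v_j\|_1+\|v_j\|_1^2\lesssim R_j^{2d+3-l_0}+R_j^{4d+4-2\mu}\lesssim R_j^{-1}R_{j+1}^{-\mu}.$$
This closes the induction when $K$ is large. The exponent in \eqref{high} does not depend on $l$. Interpolating it with $\|v_j\|_0\leq R_j^{-1}$ shows that $(u_j,f_j)$ converges in $C^\infty$.
\end{proof}

\begin{corollary}\label{small}
Let $q$ be free on a compact set $J$. If $e$ is supported in $J$ and sufficiently small in $C^\infty$, then $\Theta(q+u)=\Theta(q)+e+df$, with $u$ supported in any prescribed neighbourhood of $J$ and as small as we please in $C^1$.
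\end{corollary}

\begin{proof}
Split $e$ among finitely many small flow boxes. Apply Lemma \ref{nm} in each in turn, with $r$ large enough for the subsequent applications.
\end{proof}

\begin{lemma}[Adding a primitive form]\label{spiral}
Let $P'\subset P$ be as in Lemma \ref{nm}, with $q\colon N\to\R^m$ good on $P$ and free on $P'$. Let $b$ be a function supported in the interior of $P\setminus P'$, and let $Y\phi>0$ near $\supp b$. Then there are $\tilde q,f$ with $\tilde q-q$ and $f$ supported in $P$, such that $\tilde q$ has the same good points as $q$ and
$$\Theta(\tilde q)=\Theta(q)+b^2(Y\phi)\,d\phi+df.$$
On any given compact set disjoint from $\supp b$, we may take $\tilde q$ arbitrarily close to $q$ in $C^{2n+3}$.
\end{lemma}

\begin{proof}
Choose orthonormal normal fields $\nu_1,\nu_2$ on $P$, and put $\nu(y,s)=\nu_1\cos s+\nu_2\sin s$. We look for
$$q_\eps(y)=q(y)+\bar u(y)+\eps\tilde u(y,\phi(y)/\eps),$$
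where $\bar u$ is supported in $P$, and $\tilde u(y,s)$ is $2\pi$-periodic of mean zero in $s$ and supported over $\supp b$. Treating $s$ as an independent variable, it suffices to solve
\begin{equation}\label{two}
\langle\Delta(Y),\Delta\rangle=\Theta(q)+b^2(Y\phi)d\phi+df,
\end{equation}
where $\Delta=dq+d\bar u+\partial_s\tilde u\,d\phi+\eps\,d_y\tilde u$ and $f=f(y)$. At $\eps=0$, a solution is $\bar u=0$, $f=0$, $\partial_s\tilde u=b\nu$.

Linearise at this solution in the direction $(\bar w,\tilde w,f)$, taking $\partial_s\tilde w=dq(\xi)$ with $\xi(y,s)$ a tangent field of mean zero. With $g$ the metric induced by $q$, the result is
$$\bigl[D\Theta_q(\bar w)-df\bigr]+\bigl[(Y\phi)g(\xi,\cdot)+g(Y,\xi)d\phi+b\langle\nu,Y\bar w\rangle d\phi+b(Y\phi)\langle\nu,d\bar w\rangle\bigr].$$
The first bracket is the mean in $s$. It can be made any $1$-form supported in $P$, by the linear part of the proof of Lemma \ref{nm}. The second bracket can then be made any form of mean zero supported over $\supp b$, because $\xi\mapsto(Y\phi)g(\xi,\cdot)+g(Y,\xi)d\phi$ is invertible (evaluate on $Y$).

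Hence \eqref{two} can be solved order by order in $\eps$. Borel summation gives $q_\eps,f_\eps$, with the required supports, which solve the desired equation up to an error that is $O(\eps^k)$ in $C^l$ for all $k,l$. Moreover
$$dq_\eps=dq+b\nu\,d\phi+O(\eps),\qquad\|q_\eps\|_l\lesssim_l\eps^{-l},$$
and $q_\eps\to q$ in $C^\infty$ away from $\supp b$. The approximate equation shows that $d\Theta(q_\eps)$ is bounded. So Lemma \ref{nm} applies with $R=\eps^{-K-1}$ and removes the error.

Finally, project $\tilde q$ orthogonally onto the tangent plane of $q$ at a point of $P$. On a small ball independent of $\eps$, the result is $C^1$-close to the projection of $q$, so $\tilde q$ embeds that ball. Since $q$ is good on $P$ and $\tilde q\to q$ uniformly, the good points are unchanged for small $\eps$.
\end{proof}

Call a $1$-form $\beta$ \emph{positive} if it is locally a finite sum of forms $b^2(Y\phi)d\phi$ with $Y\phi>0$. Such a form vanishes wherever $\beta(Y)$ does. Sums of positive forms, and their multiples by squares, are positive. A form is positive near any point $y$ where $\beta(Y)>0$: use coordinates $\phi_j$, with $Y\phi_j>0$, in which $\beta(y)$ has positive coefficients.

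The \emph{defect} of a pair $(q,F)$ is $\beta=\theta+dF-\Theta(q)$. We call $(q,F)$ a \emph{subsolution} if its defect is positive.

\begin{proposition}[Filling in]\label{fill}
Let $(q,F)$ be a subsolution, and let $U$ be the interior of the zero set of its defect. Let $B\subset U$ be a closed set outside which $q$ is good. Suppose that each $y\notin U$ is joined, by an orbit segment avoiding $B$, to a point of $U$ at which $q$ is free. Then there are $\tilde q,\tilde F$ with $\Theta(\tilde q)=\theta+d\tilde F$, such that $\tilde q$ equals $q$ near $B$ and is good outside $B$.
\end{proposition}

\begin{proof}
Each $y\notin U$ is interior to a thin flow box $P$ disjoint from $B$, containing a box $P'\subset U$ on which $q$ is free. Using a partition of unity by squares, write the defect as a finite sum of forms $b^2(Y\phi)d\phi$, each supported inside one such $P$. Every $b$ vanishes on $U$. Add these forms one at a time by Lemma \ref{spiral}, which allows us to preserve freeness on all the boxes $P'$.
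\end{proof}

\section{Proof of main theorem}\label{proof}

We now build a subsolution to which Proposition \ref{fill} and Lemma \ref{pot} apply. We begin with the structure of a generic map, which apart from the conditions on $Y$ is classical \cite{haefliger,morin}.

\begin{lemma}[Generic maps]\label{generic}
Let $m\geq\max(3n/2,n+2)$. For a generic $q\colon N\to\R^m$, with bad set $B$, there is a finite set $E\subset\R^m$ with the following properties.
\begin{itemize}
\item[(a)] Each $z\in q(B)\setminus E$ is either a transverse double point of two immersed sheets, or the image of a single point near which $q$ has, in suitable coordinates, the cross-cap form
$$(\xi,\eta,u)\mapsto(\xi,\eta,u^2,u\eta),\qquad\eta\in\R^{m-n},\ u\in\R.$$
The submanifold $B\setminus q^{-1}(E)$, which near a cross-cap is $\{\eta=0\}$, is nowhere tangent to $Y$.
\item[(b)] Each $z\in E$ is a triple point or a tangency. At a \emph{triple point}, three immersed sheets meet in general position, with linearly independent velocities $Yq$, none tangent to another sheet. At a \emph{tangency}, two immersed sheets meet transversally, and the preimages are a regular solution of the $2n$ equations
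$$q(y_1)=q(y_2),\qquad Yq(y_1)\in dq(T_{y_2}N),$$
while $Yq(y_2)\notin dq(T_{y_1}N)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use multijet transversality \cite{gg}. Points of corank two, and singular points of type $\Sigma^{1,1}$, have codimension at least $2(m-n+1)>n$. The remaining singular points are cross-caps by Morin's theorem \cite{morin}. A singular point sharing its value with another point has codimension $2m-n+1>2n$, and a quadruple point has codimension $3m>4n$. None of these occurs.

At a double point, $Y$ is tangent to $B$ exactly when the velocity is tangent to the other sheet. Such pairs have codimension $2m-n\geq2n$, and triple points have codimension $2m\geq3n$. So both are isolated, and the further degeneracies excluded in (b) do not occur.

At a cross-cap, $Y$ is tangent to $B$ exactly when $d^2q(\partial_u,Y)$ is a multiple of $d^2q(\partial_u,\partial_u)$ in the cokernel of $dq$. This has total codimension $2(m-n)+1>n$, the case $Yq=0$ having codimension $m>n$. In particular, the points of $E$ do not accumulate at cross-caps, and $E$ is finite.
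\end{proof}

We will twice modify $q$ in a thin slab, and must then repair $F$. Let $\Sigma$ be a compact transversal with an embedded collar $\Omega=\Sigma\times[-\tau_0,\tau_0]$, and let $\Sigma_1$ be a compact subset of the interior of $\Sigma$. Fix cutoffs with values in $[0,1]$ as follows.
\begin{itemize}
\item $\lambda_1(x)=1$ near $\Sigma_1$, and $\chi_1(x)=1$ near $\supp\lambda_1$, with $\chi_1$ supported in the interior of $\Sigma$.
\item $\lambda_2=1$ near $[-1,1]$, with support in $[-2,2]$.
\item $\chi_2=1$ on $[-\tau_0/2,\tau_0/2]$, with support in $(-\tau_0,\tau_0)$.
\end{itemize}
We take $\chi=\chi_1(x)\chi_2(t)$ to be the square of a smooth function.

\begin{lemma}[Repairing the subsolution]\label{room}
Let $(q,F)$ be a subsolution with defect $\beta$. Let $I\subset\Sigma$ be open, with $\beta=0$ on $I\times[-\tau_0,\tau_0]$, and let $X\subset\Sigma_1$ and $X'\subset I$ be compact. Let $\tau<\tau_0/4$, let $\hat q=q$ outside $(\Sigma_1\setminus I)\times[-\tau,\tau]$, and let $f\colon\Sigma\to\R$ be supported in $\Sigma_1\setminus I$. Suppose that near $X$ we have $\Theta(\hat q)=\theta+dF_0$, with $F_0|_\Sigma=F+f$. Put $\lambda=\lambda_1(x)\lambda_2(t/\tau)$ and
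$$G_0=f+\int_0^t\lambda\bigl(|Y\hat q|^2-\theta(Y)-YF\bigr)\,dt.$$
Then there is a function $\Lambda$ such that, for all $\eps>0$ and $G=G_0+\eps\Lambda$, the defect of $(\hat q,F+\chi G)$ is $\beta_*+G\,d\chi$, where:
\begin{itemize}
\item[(i)] $\beta_*$ is positive, and $\beta_*(Y)\geq\beta(Y)$ on $\supp d\chi$;
\item[(ii)] $\beta_*$ vanishes near $X$, and $\beta_*,G$ vanish in $\Omega$ near $X'\times[-\tau_0,\tau_0]$.
\end{itemize}
If $\beta(Y)>0$ everywhere, the zeros of $\beta_*(Y)$ can be confined to any given neighbourhood of $X$.
\end{lemma}

\begin{proof}
Take a small neighbourhood $O=O'\times(-\tau_1,\tau_1)$ of $X$ on which the hypothesis on $F_0$ holds and $\lambda=1$. Choose $h\colon\Sigma\to\R$ with $h>0$ on $X$, $h>\tau_0$ on $X'$, $h<\tau_1$ off $I$, and $h<0$ off $I\cup O'$. Let $\psi$ vanish on $(-\infty,0]$, with $\psi'(s)=e^{-1/s}$ for $s>0$, and put
$$\Lambda=\psi(t-h(x))-\psi(-t-h(x)).$$
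The form $d\Lambda$ is positive. We have $\Lambda=0$ on the lens $\{|t|\leq h\}$, and $Y\Lambda>0$ off it.

Set $\beta_*=\theta+dF-\Theta(\hat q)+\chi\,dG$. Since $\chi=1$ near $\supp\lambda$, and $\hat q=q$ where $\lambda<1$,
$$\beta_*(Y)=(1-\lambda)\beta(Y)+\eps\chi\,Y\Lambda.$$
On $O$ we have $G_0=F_0-F$, and over $I$ we have $G_0=0$. In both regions $\beta_*=\eps\chi\,d\Lambda$, and together they cover the lens. Off the lens, $\beta_*(Y)>0$ at points of $\supp\lambda$, while elsewhere $\beta_*=\beta+\chi\,dG$ with $YG>0$. All the claims follow.
\end{proof}

Take $q$ as in Lemma \ref{generic}. For the last sentence of Theorem \ref{main}, take instead an embedding, so that $B=E=\emptyset$. After scaling we have $|Yq|^2<\theta(Y)$, so $(q,0)$ is a subsolution.

\subsection*{Step 1: the exceptional points}
We claim that there are a subsolution $(q,F)$ and a potential $V_1$ with the following properties. The map $q$ still satisfies (a) and (b). The zero set $Z$ of the defect is a neighbourhood of $q^{-1}(E)$. Near $Z$, the map $q$ is free and obeys $V_1$. If $E$ is empty there is nothing to prove.

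Let $z\in E$ have preimages $y_i$, and fix a constant $c<\min H$. The velocities are independent, so there is $\Gamma\in GL^+(m,\R)$ with $\frac12|\Gamma Yq(y_i)|^2+c=H(y_i)$ for all $i$. We construct germs $q_i$ at $y_i$ by Lemma \ref{cauchy}, with $V=c$, value $z$ and derivative $\Gamma\,dq(y_i)$.

To do so, take a transversal disc $\Sigma^i$ through $y_i$ and any $a$ with the required $1$-jet. Choose $F$ with $dF=\langle\Gamma Yq,da\rangle-\theta$ at $y_i$. The first condition of Lemma \ref{cauchy} determines the part of $p$ tangent to $a$, and the second determines the length of its normal part. Choose the normal direction so that $p(y_i)=\Gamma Yq(y_i)$.

At a triple point, put $\Phi=z+\Gamma(\cdot-z)$. At a tangency we choose the data more carefully. Let $B_i$ be the germ of $B$ at $y_i$, and let $\sigma\colon B_2\to B_1$ be the identification made by $q$. Construct $q_1$ first. Since $Y$ is not tangent to $B_2$, we may take $\Sigma^2\supset B_2$ and $a=q_1\circ\sigma$ on $B_2$. Then the maps $q_i\circ q^{-1}$ agree on the intersection of the two transverse sheets. They therefore extend to a germ $\Phi$ at $z$, and $d\Phi(z)=\Gamma$.

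Now apply Lemma \ref{free} to each disc in turn. Each time, restore the energy condition on the other discs by adjusting the normal length of $p$. The changes are $C^\infty$-small, so earlier freeness persists. They do not affect the $2$-jets at the $y_i$. We obtain free germs $q_i$ obeying one potential $V_1$, with $\Theta(q_i)=\theta+dF_0$ and $F_0(y_i)=0$. They satisfy
$$q_i=\Phi\circ q+O(|y-y_i|^{l+1}),$$
where $l=1$ at a triple point and $l=2$ at a tangency.

For small $\delta$ there is a diffeomorphism $\Phi_\delta$ of $\R^m$, equal to $\Phi$ near $z$ and to the identity outside the $\delta$-ball about $z$, with derivative bounded independently of $\delta$. Indeed, rescale a compactly supported diffeomorphism whose germ is $z+\Gamma(\cdot-z)$, and make a $C^1$-small correction. The map $\Phi_\delta\circ q$ satisfies (a) and (b). Using cutoffs, replace it by $q_i$ on much smaller neighbourhoods of the $y_i$. This change is $C^l$-small and fixes the $l$-jets at the $y_i$. By transversality it preserves (a), (b) and the set $E$.

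Do this at every $z\in E$, and call the result $\hat q$. It differs from $q$ only within $O(\delta)$ of $q^{-1}(E)$, and $|Y\hat q|=O(1)$. Apply Lemma \ref{room} with fixed discs $\Sigma$ through $X=q^{-1}(E)$, with $I=\emptyset$, $\tau=O(\delta)$, and $f$ a cutoff of $F_0$ with $|f|\leq\delta$. For small $\delta$ and then small $\eps$, the function $G$ is uniformly small. So $\beta_*+G\,d\chi$ is positive, with the same zeros as $\beta_*$. This proves the claim.

From now on $q,F,\beta,B$ refer to the new subsolution. The set $S$ of singular points of $q$ is disjoint from $Z$.

\subsection*{Step 2: transversals}
Choose neighbourhoods $O_1\Subset O_2\Subset O_3\Subset O_4$ of $E$ with $q^{-1}(\overline{O_4})$ in the interior of $Z$. Put $X_B=B\setminus q^{-1}(O_1)$. By (a), the submanifold $B\setminus q^{-1}(E)$ lies in a transversal. Let $\Sigma_B$ be a compact piece of this transversal with $X_B$ in its interior. For small $\tau_*>0$, the set $B$ meets the collar $\Sigma_B\times[-\tau_*,\tau_*]$ only at $t=0$.

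Next choose a compact transversal $\Sigma_A$, disjoint from $B\cup\Sigma_B$, and a compact set $X_A$ in its interior. We require that $X_A$ contain $e^{-\tau_*Y}X_B$ and meet every forward orbit. For this, start with $e^{-\tau_*Y}\Sigma_B$ and add small discs as follows. Cover $N$ by finitely many flow boxes, and treat their cross-sections in turn. Since $B$ and any transversal meet each orbit in a countable set, each cross-section is covered by finitely many small discs that can be slid slightly along the flow off $B$, $\Sigma_B$, the earlier discs and each other.

Put $\Sigma=\Sigma_A\cup\Sigma_B$, $X=X_A\cup X_B$ and $I=\Sigma_B\cap q^{-1}(O_2)$. Let $\kappa\colon\Sigma\to[0,1]$ equal $1$ near $X$, with support $\Sigma_1$ in the interior of $\Sigma$. Let $X'\subset I$ be a compact neighbourhood in $\Sigma$ of $\Sigma_B\cap B\cap q^{-1}(\overline{O_1})$. Take $\tau_0$ so small that the collar $\Omega$ is embedded and
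$$B\cap\Omega\subset\Sigma_B,\qquad q(I\times[-\tau_0,\tau_0])\subset O_3,\qquad(S\times[-\tau_0,\tau_0])\cap Z=\emptyset.$$
Fix the cutoffs of Lemma \ref{room}.

For each $z\in q(B)\setminus E$, there are functions $T,T^*$ near $z$ with independent differentials such that, near the fibre $q^{-1}(z)$,
\begin{equation}\label{TT}
T\circ q=t,\qquad T^*\circ q=tu.
\end{equation}
Here $u=\pm1$ on the two sheets of a double point, and $u$ is the coordinate in (a) at a cross-cap.

At a double point, take coordinates $(\xi,\eta_1,\eta_2)$ in which the sheets are $\{\eta_2=0\}$ and $\{\eta_1=0\}$. On the $i$th sheet $t$ is a function $t_i(\xi,\eta_i)$ vanishing at $\eta_i=0$. Take $T=t_1+t_2$ and $T^*=t_1-t_2$.

At a cross-cap, $t$ vanishes on $\{\eta=0\}$. By Whitney's theorem on even functions \cite{whitney},
$$t=\langle c_0(\xi,\eta,u^2)+u\,c_1(\xi,\eta,u^2),\eta\rangle,$$
and $c_0(0)\neq0$ since $dt\neq0$. In the target coordinates $(\xi,\eta,v,\omega)$, take $T=\langle c_0,\eta\rangle+\langle c_1,\omega\rangle$ and $T^*=\langle c_0,\omega\rangle+v\langle c_1,\eta\rangle$.

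Write $a=q|_\Sigma$. The planes $\mathcal T=\ker dT\cap\ker dT^*$ contain the image of $da$. Over $B$ they do not depend on the choices made. Indeed, at a double point $\mathcal T$ is the sum of the images of the tangent spaces to the transversal at the two preimages, by transversality, and double points are dense in $B\setminus q^{-1}(E)$.

\subsection*{Step 3: Cauchy data}
We claim that there are $\nu,w\colon\Sigma\to\R^m$ and $f\colon\Sigma\to\R$ with
\begin{gather}
\langle\nu,da\rangle=0,\quad\langle\nu,Yq\rangle>0,\quad\langle w,da\rangle=\beta+df\quad\text{on }\Sigma,\label{data1}\\
\nu\perp\mathcal T,\quad Yq-\nu\in\mathcal T,\quad w\in\mathcal T\quad\text{on }B\cap\Sigma.\label{data2}
\end{gather}
Moreover $w=0$ on $\Sigma\cap q^{-1}(O_4)$, and $f$ is arbitrarily small in $C^0$ and supported arbitrarily near $S$.

We first work over a small neighbourhood of a point $z\in a(\Sigma)$. If $z\in q(B)$, let $\nu_z$ be the component of $Yq$ orthogonal to $\mathcal T$. Otherwise take the neighbourhood disjoint from $q(B)$, and let $\nu_z$ be the component of $Yq$ orthogonal to the image of $da$. If $z\notin q(S)$, take $f_z=0$, and let $w_z$ be the field in the image of $da$ with $\langle w_z,da\rangle=\beta$.

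At a cross-cap, $\Sigma$ has coordinates $(\Xi_1\circ a,\dots,\Xi_{n-2}\circ a,u)$, for suitable target coordinates $\Xi_j$. Put $f_z=-\int_0^u\beta(\partial_u)\,du$, which is small on a small neighbourhood. Then $\beta+df_z=\sum_jb_j\,d(\Xi_j\circ a)$ for some $b_j$. Let $w_z$ be the projection of $\sum_jb_j\nabla\Xi_j$ to $\mathcal T$.

Now take a subordinate partition of unity $\pi_z$ on $\R^m$, and set
$$\nu=\sum\pi_z(a)\nu_z,\quad f=\sum\pi_z(a)f_z,\quad w=\sum\bigl(\pi_z(a)w_z+f_z\operatorname{proj}_{\mathcal T}\nabla\pi_z(a)\bigr).$$
This proves the claim.

Let $p_1$ be the component of $Yq+w$ orthogonal to $\nu$. On $\Sigma_B\cap q^{-1}(\overline{O_4})$ we have $|p_1|^2<|Yq|^2=2(H-V_1(a))$. Subtracting from $V_1$ a large non-negative function that vanishes on $O_3$, we obtain $V$ with $|p_1|^2<2(H-V(a))$ on all of $\Sigma_B$. Over $\Sigma_A$ use a separate potential, namely a very negative constant. In both cases define $\rho>0$ and $p$ by
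$$p=p_1+\rho\nu,\qquad\tfrac12|p|^2+V(a)=H.$$
By \eqref{data1}, $\langle p,da\rangle=\theta+d(F+f)$. Let $q^\sharp$ be the solution given by Lemma \ref{cauchy}. Over $\Sigma_A$, perturb the potential by Lemma \ref{free} so that $q^\sharp$ is free there. Over $I$ we have $p=Yq$ and $q^\sharp=q$.

\subsection*{Step 4: gluing}
For $s\in[0,1]$ put $q_s=q+s\kappa(x)(q^\sharp-q)$. At $t=0$ its velocity $p_s$ satisfies $\langle\nu,p_s\rangle>0$. By \eqref{data2},
\begin{equation}\label{vel}
p_s\in(1+s\kappa(\rho-1))\,Yq+\mathcal T\quad\text{on }B\cap\Sigma.
\end{equation}
We claim that for each $z\in a(\Sigma_1\setminus I)$, near the fibre $q^{-1}(z)$ and uniformly in $s$,
\begin{equation}\label{sep}
|q_s(x,t)-q_s(x',t')|\gtrsim|t-t'|+|t|\operatorname{dist}(x,x').
\end{equation}

If $z\in q(B)$, use the functions in \eqref{TT}. Otherwise let $T$ vanish on $a(\Sigma)$ with $\nabla T(z)=\nu$, and let $T^*=0$. In both cases we can write $T\circ q_s=t\alpha$ and $T^*\circ q_s=t\alpha\tilde u$, with $\alpha,\tilde u$ smooth and $\alpha>0$ near the fibre. In the first case \eqref{vel} gives $\tilde u=u$ on $B$, and $\ker da$ is tangent to $B$. Hence in both cases $(q_s,\tilde u)$ is an embedding near the fibre.

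Let $\delta$ be the left side of \eqref{sep}, and let primes denote values at $(x',t')$. Applying $T$ and $T^*$ gives $|t\alpha-t'\alpha'|\lesssim\delta$ and $|t||\tilde u-\tilde u'|\lesssim\delta$. The embedding gives
$$|t-t'|+\operatorname{dist}(x,x')\lesssim\delta+|\tilde u-\tilde u'|.$$
Multiplying by $|t|$ bounds $|t|\operatorname{dist}(x,x')$ and $|t||\alpha-\alpha'|$ by $O(\delta)$. It follows that $|t-t'|\lesssim\delta$, which proves \eqref{sep}.

We now use a logarithmic cutoff, as in the local flexibility lemma \cite{bh}. Given $c_0>0$, choose an even function $s_1\colon\R\to[0,1]$, equal to $1$ near $0$ and supported in $[-1,1]$, with $|ts_1'(t)|\leq c_0$. Put $s(t)=s_1(t/\tau)$ and
$$\hat q(x,t)=q_{s(t)}(x,t).$$
If $|t'|\leq|t|$, then $|t'||s(t)-s(t')|\leq c_0|t-t'|$, while $\partial_sq_s=O(|t|)$. So for $c_0$ small, $\hat q$ also satisfies \eqref{sep}, near each of finitely many fibres whose neighbourhoods cover the preimage of $a(\Sigma_1\setminus I)$.

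As $\tau\to0$ we have $\hat q\to q$ uniformly, so any new bad point must lie in one of these neighbourhoods. But \eqref{sep} shows that there every coincidence has $t=t'=0$, and every vector in $\ker d\hat q$ is tangent to $\Sigma$ at $t=0$. Since $\hat q=a$ on $\Sigma$, the map $\hat q$ is good outside $B$ for small $\tau$.

Near $B$, the map $\hat q$ obeys $V$. On $B\cap\Sigma$ the ratio $dT^*(Y\hat q)/dT(Y\hat q)$ equals $u$, by \eqref{vel}. Hence $(\hat q,Y\hat q)$ separates the two sheets of each double point over $X_B$, and is immersive at the cross-caps. Over $O_1$, where $\hat q=q$, the sheets are immersed and have distinct velocities by (a) and (b). So $(\hat q,Y\hat q)$ is injective on $B$ and immersive at its points.

\subsection*{Step 5: conclusion}
Apply Lemma \ref{room} to $\hat q$. The error $e=G\,d\chi$ is supported in a compact set $J\subset\supp d\chi$ independent of $\tau$ and $\eps$, obtained by deleting the part over the interior of $X'$. The set $J$ avoids $B$ and $\Sigma_1\times[-\tau_0/4,\tau_0/4]$.

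All $x$-derivatives of $Y\hat q$ are bounded uniformly in $\tau$. Near $J$, therefore, $G_0-f$ is locally independent of $t$ and is $O(\tau)$ in $C^\infty$. Use a fixed partition of unity to write $e=e_1+e_2$. We take $e_1$ supported near $J\cap Z$, where $q$ is free, and away from $S\times[-\tau_0,\tau_0]$. We take $e_2$ supported where $\beta(Y)>0$.

Choose $f$ small in Step 3, then $\tau$, then $\eps$. This makes $e_2$ small in $C^0$ and $e_1$ small in $C^\infty$. By Lemma \ref{room}(i), $\beta_*+e_2$ is positive. Since $\hat q=q$ near $J$, Corollary \ref{small} removes $e_1$ by a $C^1$-small change of $\hat q$ near $J$. This change creates no bad points and does not affect $\hat q$ near $B\cup X$.

We now have a subsolution with defect $\beta_*+e_2$. The interior $U$ of its zero set contains $B\cup X_A$, and the map is free on $X_A$ and on $B\setminus X_B$. Let $y\notin U$, and follow its forward orbit to the first point $y'$ of $B\cup X_A$.
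\begin{itemize}
\item If $y'\in X_A$, it is a free point of $U$.
\item If $y'\in B\setminus X_B$, the points just before $y'$ are free points of $U$.
\item If $y'\in X_B$, then $y=e^{-sY}y'$ with $0<s<\tau_*$. The backward orbit of $y$ then reaches $e^{-\tau_*Y}y'\in X_A$ without meeting $B$.
\end{itemize}
Thus Proposition \ref{fill} applies. The map it produces satisfies the hypotheses of Lemma \ref{pot}, and Theorem \ref{main} follows. \qed

\section{Flows that need many degrees of freedom}\label{lowersec}

We now prove Theorem \ref{lower}. The characteristic class obstruction to isotropic immersions is classical; compare \cite{cmpp,cp}, where the pulled-back form is prescribed. Here we choose dynamics that force every embedding to be isotropic.

Let $M$ be a closed manifold with an involution $\sigma$, possibly the identity. Choose a $\sigma$-invariant metric and a $\sigma$-invariant Morse function $f$ \cite{wasserman}. Let $N$ be the mapping torus of $\sigma$, with $Y=(-\nabla f,1)$. The form $dt$ is strongly adapted to this flow.

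Suppose that $(N,Y)$ embeds in $\Well(\R^m,V)$, and let $\omega$ be the pullback of the symplectic form. It is invariant under the flow. A dense set of points of $M$ is attracted to nondegenerate minima of $f$, and at such points the flow contracts vectors tangent to $M$ to zero. For two such vectors, invariance gives $\omega(\xi,\xi')=0$ and $\omega(Y,\xi)=0$. Hence $\omega=0$.

The trivial bundle $\R^{2m}$ over $N$ therefore splits as $TN\oplus T^*N\oplus\mathcal E$, with $\mathcal E$ of rank $2(m-n)$. So the total Stiefel--Whitney class $w(N)^{-2}=w(\mathcal E)$ vanishes in degrees above $2(m-n)$. It remains to make it non-zero in degree $2k$, where $k=\lfloor n/2\rfloor$.

If $n=2k+1$, take $M=(\RP^2)^k$ and $\sigma=\mathrm{id}$. Then $w(N)^{-2}=\prod_{i=1}^k(1+a_i^2)$, which is non-zero in degree $2k$.

If $n=6$, let $M$ be the projective bundle $\mathbb P(\gamma\oplus\R^3)$ over $\RP^2$, where $\gamma$ is the tautological line bundle. Let $\sigma$ negate one trivial summand. Then $N=\mathbb P(\gamma\oplus\gamma'\oplus\R^2)$ over $\RP^2\times S^1$, with $\gamma'$ the M\"obius bundle. The projective bundle formulae give
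\begin{gather*}
H^*(N;\Z/2)=(\Z/2)[a,s,x]\big/\bigl(a^3,\ s^2,\ x^2(x+a)(x+s)\bigr),\\
w(N)=(1+a)^3(1+x)^2(1+x+a)(1+x+s).
\end{gather*}
Therefore
$$w(N)^{-2}=(1+a^2)(1+x^2)^{-3}(1+x^2+a^2)^{-1}=1+a^2x^2+a^2x^4,$$
and $a^2x^4=a^2sx^3\neq0$. For $n=2k>6$, multiply this $M$ by $(\RP^2)^{k-3}$, with $\sigma$ acting trivially on the new factors. \qed

\section{Flows with fixed points}\label{singsec}

Finally we prove Theorem \ref{sing}. Solutions constant in space show that (i) implies (ii). If (iii) holds, let $q$ be an isometric embedding of $(N,g)$ in the dimension \eqref{gun}. Then $\Theta(q)=g(Y,\cdot)$ and $q$ has no bad points. The proof of Lemma \ref{pot} does not use non-singularity, so it gives (i).

To deduce (iii) from (ii), we apply the averaging argument of \cite{tao} to a metric instead of a $1$-form. Let $Q\colon N\times(\R/\Z)^d\to(M,g_M)$ be the position component of the embedding. Put
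$$g_0=\int_{(\R/\Z)^d}Q(\cdot,x)^*g_M\,dx,\qquad g=\int_0^1(e^{tY})^*g_0\,dt.$$
It is shown in \cite[\S2]{tao} that $\mathcal L_Y(g_0(Y,\cdot))$ is exact. That computation needs only that trajectories go to solutions and that $Y$ is non-singular. We may arrange the latter by passing to $(N\times\R/\Z,(Y,1))$ and afterwards restricting to $N\times\{0\}$. Hence $\mathcal L_Y(g(Y,\cdot))$ is exact too.

If $g(\xi,\xi)=0$, then $dQ(de^{tY}\xi)=0$ for $0\leq t\leq1$. Differentiating at $t=0$ shows that the derivative of the velocity in the direction $\xi$ vanishes as well. Since the embedding is an immersion, $\xi=0$. So $g$ is a Riemannian metric.

For the lower bound we use the classical count of jets (see \cite{gr}). Suppose $m<n(n+1)/2-1$. For large $k$,
$$m\binom{n+k+1}{n}<\Bigl(\frac{n(n+1)}2-1\Bigr)\binom{n+k}{n}.$$
The $(k+1)$-jet at $0$ of an immersion into $\R^m$ determines the $k$-jet of the induced conformal structure. By Sard's theorem, there is a metric $g$ on $(\R/\Z)^n$ whose conformal $k$-jet at $0$ arises from no such immersion. One $g$ serves for all these $m$.

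Let $C=(\{0\}\cup\{2^{-j}:j\geq2\})^n$. Choose distinct points $y_j\notin C$, accumulating only on $C$, with $g$-orthonormal frames, such that every orthonormal frame at a point of $C$ is a limit of these frames. Take functions $f_j$ supported in disjoint balls about the $y_j$ that miss $C$. We require $f_j$ to have a critical point at $y_j$, with Hessian $\operatorname{diag}(1,\dots,n)$ in the chosen frame. If $\eps_j>0$ decays fast enough, then $f=\sum\eps_jf_j$ is smooth and flat on $C$. The field $Y=\nabla_gf$ satisfies (iii), since $g(Y,\cdot)=df$.

Suppose that $q$ satisfies \eqref{goal}, and let $h=\langle dq,dq\rangle$. Differentiating \eqref{goal} at the zero $y_j$ gives
$$dq\circ(DY)^2=-\nabla^2V\circ dq.$$
So $dq$ sends the frame vectors into distinct eigenspaces of the symmetric matrix $\nabla^2V$, and $h$ is diagonal in that frame. In the limit, $h$ is diagonal in every orthonormal frame at each point of $C$, and hence is a multiple of $g$ there.

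By divided differences, a function vanishing on $C$ is flat at $0$. Thus $h$ is a multiple of $g$ to infinite order at $0$. Since $d(Yq)(0)=0$ and $(q,Yq)$ is an immersion, $q$ is an immersion at $0$. This contradicts the choice of $g$. \qed

\end{document}
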